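\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title[Points represented by finite harmonic subsums]{On the rational points represented by finite harmonic subsums}
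\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s, Graham, and Straus asked whether the points
\[ \Big(\sum_{n\in A}\frac{1}{n}, \sum_{n\in A}\frac{1}{n+1}, \ldots, \sum_{n\in A}\frac{1}{n+d-1}\Big), \]
with $A$ an infinite set of positive integers, fill a set with non-empty interior. Kova\v{c} confirmed this for $d=3$, and Kova\v{c} and Tao for every $d$. We prove that every rational point of the interior is already represented by a \emph{finite} set $A$. Moreover, the interior rational points are exactly those represented by exponentially many subsets of $\{1,\ldots,N\}$. This extends both the existence and the counting of Egyptian fractions to all dimensions. It also determines which rationals are finite sums of distinct terms $1/P(n)$, when $P$ is a product of distinct factors $n+t$ with integers $t\geq0$.
\end{abstract}

\maketitle

\section{Introduction}
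\subsection{The problem}
Every positive real number is the sum of an infinite subseries of the harmonic series, and every positive rational number is the sum of a finite one. The first fact has a known counterpart in higher dimensions. This paper supplies the counterpart of the second.

Fix integers $0\leq t_1<\cdots<t_d$, the main example being $t_i=i-1$, and put
\[ v(n) := \Big(\frac{1}{n+t_1},\ldots,\frac{1}{n+t_d}\Big), \qquad v(A):=\sum_{n\in A}v(n), \]
\[ E := \Big\{ v(A) \,:\, A\subset\N \text{ is infinite},\ \sum_{n\in A}\frac1n<\infty \Big\}\subset\R^d. \]
Among their questions on the simultaneous rationality of series, Erd\H{o}s and Graham \cite[p.~65]{EG80} recorded an unpublished result of Erd\H{o}s and Straus: in the main example, $E$ has non-empty interior when $d=2$. They asked about larger $d$. Kova\v{c} \cite{Kov24} answered the question for $d=3$, and Kova\v{c} and Tao \cite{KT24} for all $d$. Both proofs reach the target point as a limit, and neither gives a reason for the process to stop when the target is rational.

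Let $r_x(N)$ be the number of sets $A\subseteq\{1,\ldots,N\}$ with $v(A)=x$.

\begin{theorem}\label{thm:main}
Every point $x\in\Q^d$ in the interior of $E$ equals $v(A)$ for some finite set $A\subset\N$. In fact, $r_x(N)\geq 2^{\sigma N}$ for some $\sigma>0$ and all large $N$. Every other $x\in\Q^d$ satisfies $r_x(N)\leq 2^{o(N)}$.
\end{theorem}

To our knowledge, it was not known even for $d=2$ that the finite sums contain all rational points of some non-empty open set. As an example, Section \ref{sec:concrete} shows that for every rational $r\in(15/16,1)$ there is a finite set $A$ with
\[ \sum_{n\in A}\frac1n=1 \qquad\text{and}\qquad \sum_{n\in A}\frac1{n+1}=r. \]

We can say more about the exponential rate. For $s>0$ define $\lambda>0$ and $\gamma(s)$ by
\[ \int_0^1\frac{du}{u(1+e^{\lambda/u})}=s, \qquad \gamma(s):=\int_0^1 H_2\Big(\frac1{1+e^{\lambda/u}}\Big)\,du, \]
where $H_2$ is the binary entropy function. The function $\gamma$ is positive and continuous. By \cite[Lemmas 1 and 2]{CFH25},
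\begin{equation}\label{eq:entropy}
\#\Big\{B\subseteq\{1,\ldots,N\} \,:\, \sum_{n\in B}\frac1n\leq s\Big\}=2^{(\gamma(s)+o(1))N}.
\end{equation}

\begin{theorem}\label{thm:count}
Let $x\in\Q^d$ lie in the interior of $E$. Let $s_0$ and $s_1$ be the least and the greatest $s>0$ for which $x-(s,\ldots,s)$ lies on the boundary of $E$. Then
\[ 2^{(\gamma(s_0)-o(1))N}\leq r_x(N)\leq 2^{(\gamma(s_1)+o(1))N}. \]
\end{theorem}

The rate is thus determined whenever this ray meets the boundary only once. For $d=1$ we have $s_0=s_1=x$, and Theorem \ref{thm:count} becomes the count of Egyptian fractions due to Conlon, Fox, He, Mubayi, Pham, Suk, and Verstra\"ete \cite{CFH25}; see also the independent work of Liu and Sawhney \cite{LS24}.

Graham \cite{Gra64b} determined the rationals that are finite sums of distinct terms $1/n^d$. A projection of our construction gives the same characterization for polynomials with distinct integer roots.

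\begin{corollary}\label{cor:graham}
Let $d\geq2$ and $P(n)=(n+t_1)\cdots(n+t_d)$. A rational number $z$ is a finite sum of distinct terms $1/P(n)$ if and only if, for some $\varepsilon>0$, every number in $[z,z+\varepsilon)$ is a finite or infinite sum of distinct such terms.
\end{corollary}

We do not decide which boundary points of $E$ are finite sums, and the proof gives no explicit bound on the denominators needed for a given $x$.

\subsection{The approach}
We choose $A$ at random and show that $v(A)=x$ has positive probability. By Fourier inversion, the possible obstructions are characters of the discrete group $\Q^d$ that are almost trivial on the vectors $v(n)$. The characters $z\mapsto\theta\cdot z$ with $\theta\in\R^d$ are of this kind, and they account for the geometry of $E$. The main task is to exclude all others.

Section \ref{sec:warmup} treats the one-dimensional form of this task. Section \ref{sec:arithmetic} orders the prime powers so that each can be removed from a denominator at the cost of earlier ones only. Section \ref{sec:functional} uses this ordering and some commutative algebra to solve a functional equation, which gives the required rigidity of characters. Section \ref{sec:open} deduces that finite sums cover the rational points of a tiny ball, and Section \ref{sec:mainproof} passes from that ball to the whole interior.

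\subsection{The literature}
Finite sums of unit fractions with restricted denominators go back to Graham \cite{Gra64a,Gra64b}; see van Doorn and Kova\v{c} \cite{vDK26} for recent work. Removing prime powers from a denominator one at a time is the method of Martin \cite{Mar00} and Croot \cite{Cro01}, also used in \cite{CFH25}, and the divisor argument in Lemma \ref{lm:arithmetic}(c) is of the kind found there. Testing subset sums against characters goes back to Cassels \cite{Cas60}.

Three other ingredients have close relatives. Claim \ref{cl:finite} contains an easy case of S\'ark\"ozy's theorem \cite{Sar78} on multiplicative recurrence sequences. The cancellation over a cube in Claim \ref{cl:cube} resembles a device of Tao and Ter\"av\"ainen \cite{TT25}. Lemma \ref{lm:circle}(b) is modelled on the theory of slowly varying multiplicative functions \cite{WTS96}. Finally, correcting errors scale by scale after a linear change of coordinates, as in Section \ref{sec:mainproof}, follows \cite{Kov24,KT24}. The one deep result that we quote is Ter\"av\"ainen's theorem \cite{Ter18} on binary correlations.

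\subsection{Notation}
We write $\N=\{1,2,\ldots\}$, $[N]=\{1,\ldots,N\}$, $\Q_+=\Q\cap(0,\infty)$, $\T=\R/\Z$, $\one=(1,\ldots,1)$, and $e(u)=e^{2\pi iu}$. The distance from $u$ to $\Z$ is $\|u\|$. Implicit constants may depend on $t_1,\ldots,t_d$ and on parameters that have been fixed. A \emph{proper} prime power is a number $p^a$ with $a\geq2$; the reciprocals of those that are at least $y$ have sum $O(y^{-1/2})$.

\section{Warming up in one dimension}
\label{sec:warmup}
For the fractions $1/n$, one can clear the large primes from a denominator and then finish by rescaling known representations, because $1/(Ln)$ is a multiple of $1/n$. For $d\geq2$ the vector $v(Ln)$ is not a multiple of $v(n)$, and this ending is lost. The following facts about sequences on the circle will be part of its replacement. Part (c) is the one-dimensional case of the rigidity that we need.

\begin{lemma}\label{lm:circle}
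Let $s\in\N$ and $\alpha\colon\N\to\T$. All limits are taken as $m\to\infty$.
\begin{itemize}
\item[(a)] Suppose that $\alpha(m)-\lambda^s\alpha(\lambda m)\to0$ for $\lambda=2,3,5$, and that $\alpha(m)\to0$ along the integers not divisible by $30$. Then $\alpha(m)\to0$.
\item[(b)] Suppose that $\alpha(m)-\lambda^s\alpha(\lambda m+j)\to0$ for $\lambda=2,3,5$ and $0\leq j<\lambda$. Then $C\alpha(m)\to0$ for some $C\in\N$.
\item[(c)] If a homomorphism $\chi\colon\Q\to\T$ satisfies $\chi(1/m)\to0$, then $\chi(z)=\theta z \bmod 1$ for some $\theta\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $0<\varepsilon<25^{-s}/8$, and take $m_0$ beyond which the quantities in the hypotheses have norm at most $\varepsilon$. Every $m\geq m_0^3$ can be written as $\lambda^a\nu^bw$ with distinct $\lambda,\nu\in\{2,3,5\}$ and with $w\geq m_0$ coprime to $\lambda\nu$. For fixed $\lambda,\nu,w$ we show $\|\alpha(m)\|\leq\varepsilon$ by induction on $a+b$. If $ab=0$, then $30\nmid m$. Otherwise the induction hypothesis gives $\|\lambda^s\alpha(m)\|,\|\nu^s\alpha(m)\|\leq2\varepsilon$. B\'ezout's identity yields $\|\alpha(m)\|\leq4\cdot5^s\varepsilon<\lambda^{-s}/2$, and hence $\|\alpha(m)\|=\lambda^{-s}\|\lambda^s\alpha(m)\|\leq\varepsilon$.

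(b) Put $\beta=30^s\alpha$. The sequence $\beta(m)-\beta(m-1)$ satisfies the hypotheses of (a), so it tends to $0$. Lift $\beta$ to a real sequence $b$ whose increments tend to $0$. Then $b(m)-2^sb(2m)$ tends to $0$ modulo $1$ and its increments tend to $0$, so it converges to an integer $k$. The sequence $b'=b+k/(2^s-1)$ satisfies $b'(m)=2^{-s}b'(\lfloor m/2\rfloor)+o(1)$ and therefore tends to $0$. Thus $(2^s-1)\beta\to0$.

(c) Let $\phi(m)\in(-1/2,1/2]$ represent $\chi(1/m)$. For large $m$ we have $\phi(m)=2\phi(2m)$. For large $m$ and $m'$, the integer
\[ m'\phi(2^jmm')-\phi(2^jm)=2^{-j}\big(m'\phi(mm')-\phi(m)\big) \]
tends to $0$ as $j\to\infty$, so it vanishes. By symmetry $m\phi(m)=m'\phi(m')=:\theta$. The fractions $1/m$ with $m$ large generate $\Q$.
\end{proof}

\section{An arithmetic lemma}
\label{sec:arithmetic}
Fix $0<\delta\leq1/(1000d^2)$ and put $c=\delta/100$.

\begin{lemma}\label{lm:arithmetic}
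Let $Y$ be a sufficiently large integer and $L_0=\operatorname{lcm}(1,\ldots,Y)$. There exist primes $p_1,p_2,\ldots$, finite sets of integers $R_1,R_2,\ldots\subset(Y,\infty)$, and a non-decreasing unbounded function $k(N)$ with the following properties. Put $L_k=p_kL_{k-1}$ and $\Lambda_k=L_k^{-1}\Z^d$, and let $q_k$ be the largest power of $p_k$ dividing $L_k$.
\begin{itemize}
\item[(a)] Every positive integer divides some $L_k$.
\item[(b)] For all $k\geq1$ and $i\in[d]$ there are $n,m\in\N$ such that $n+t_i=q_km$, while $m$ and all $n+t_j$ with $j\neq i$ divide $L_{k-1}$.
\item[(c)] We have $v(n)\in\Lambda_k\setminus\Lambda_{k-1}$ for $n\in R_k$, and
\[ \sum_{n\in R_k}\|a\cdot v(n)\|^2\geq q_k^{\delta/2}\qquad\text{for } a\in L_{k-1}\Z^d\setminus L_k\Z^d. \]
\item[(d)] $\sum_k\sum_{n\in R_k}n^{c-1}\leq1/2$.
\item[(e)] $R_k\subseteq[N]$ for $k\leq k(N)$. For large $N$, all but at most $6d\delta N$ integers $n\in[N]$ satisfy $v(n)\in\Lambda_{k(N)}$.
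\end{itemize}
\end{lemma}

The $q_k$ are the prime powers greater than $Y$, not necessarily in increasing order. By (c), the sets $R_k$ are disjoint.

We use the following case of \cite[Theorem 1.4]{Ter18}. Write $\overline g=X^{-1}\sum_{X\leq n\leq2X}g(n)$. Let $h\neq0$ be a fixed integer, $\varepsilon>0$, and $X\geq X_0(\varepsilon,h)$. Let $g_1,g_2\colon\N\to[-1,1]$ be multiplicative, and suppose that
\begin{equation}\label{eq:uniform}
\bigg|\frac1X\sum_{\substack{X\leq n\leq2X\\ n\equiv a\ (\mathrm{mod}\ b)}}g_1(n)-\frac{\overline{g_1}}{b}\bigg|\leq\frac\varepsilon b\qquad\text{for } 1\leq a\leq b\leq\frac1\varepsilon.
\end{equation}
Then, uniformly in $X$, $g_1$, and $g_2$,
\begin{equation}\label{eq:binary}
\frac1{\log\log X}\sum_{X/\log X\leq n\leq X}\frac{g_1(n)g_2(n+h)}n=\overline{g_1}\cdot\overline{g_2}+o_{\varepsilon\to0}(1).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lm:arithmetic}]
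Suppose that we are given a bound $N$ and a current modulus $L$. For a prime $p$, let $q$ be its least power not dividing $L$. Call $m\in\N$ \emph{usable} for $(q,i)$ if $n=qm-t_i$ satisfies
\[ n\leq N,\qquad p\nmid m,\qquad m\mid L,\qquad n+t_j\mid L\ \text{ for all } j\neq i. \]
Call $q$ \emph{ready} if for every $i$ there is $M_i\geq q^\delta$ such that $(M_i,2M_i]$ contains at least $M_i^{19/20}$ integers usable for $(q,i)$. A \emph{step} picks a ready $q$ and replaces $L$ by $pL$. Its set $R_k$ consists of the numbers $n$ coming from exactly $\lceil M_i^{19/20}\rceil$ of these usable integers, for each $i$.

Start from $L_0$. For $N=1,2,\ldots$ in turn, perform steps until nothing is ready. This takes finitely many steps, since a ready $q$ is at most $N+t_d$. Let $k(N)$ be the total number of steps made by then. Property (b) and the first assertions of (c) and (e) are immediate. Property (d) holds for large $Y$ because
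\[ \sum_{n\in R_k}n^{c-1}=O\Big(q_k^{c-1}\sum_iM_i^{c-1/20}\Big)=O\big(q_k^{-1-\delta/100}\big). \]

For the inequality in (c), drop the index $k$ from $p_k$ and $q_k$. Choose $i$ with $L_k\nmid a_i$ and put $M=M_i$. For the chosen numbers $n=qm-t_i$ we have $a\cdot v(n)\equiv u_m/p \pmod 1$, where $|u_m|\leq p/2$ and $mu_m$ lies in a fixed non-zero class modulo $p$. If $|u_m|\leq pM^{-1/10}$, then $mu_m$ is one of $O(M^{9/10})$ non-zero integers, each of size at most $2M^{1+1/\delta}$. By the divisor bound, this happens for $O(M^{0.91})$ values of $m$. The remaining values contribute at least $\frac12M^{19/20-1/5}\geq q^{\delta/2}$.

It remains to show that the process does not get stuck. Fix $N$ and let $L=L_{k(N)}$, so that nothing is ready. Let $y>Y$ be the least prime power not dividing $L$, let $\cB$ be the set of primes not dividing $L$, and put
\[ \mu(X)=\sum_{p\in\cB,\ p\leq X}\frac1p,\qquad C=20d. \]
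In the next two claims, $o(1)$ tends to $0$ as $Y\to\infty$, uniformly in $N$ and $X$.

\begin{claim}\label{cl:few}
We have $\mu(X)<5\delta$ for $X\leq\min\{N,y^C\}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:few}]
We may assume $X\geq y$. Choose $n\in[X/\log X,X]$ at random, with probability proportional to $1/n$. Then $\PP(l\mid n+t_i)\leq2/l$ for all $l\in\N$, and this probability is $(1+o(1))/l$ for $l\leq X^{1-2\delta}$. Let $Z_i\leq C+1$ be the number of primes from $\cB$ that divide $n+t_i$. Since $\mu(2X)=\mu(X)+o(1)=O(1)$, we have
\begin{equation}\label{eq:same}
\mathbb{E}\,Z_i(Z_i-1)\leq2\mu(X)^2+o(1).
\end{equation}

Let $g$ be the indicator of the integers with no prime factor in $\cB$. Only $o(X)$ integers up to $2X$ are composed of primes from $\cB$, since all these primes exceed $Y$. Inclusion--exclusion therefore gives \eqref{eq:uniform} for $g$, for any fixed $\varepsilon$ and large $Y$. Applying \eqref{eq:binary} to the pair $(g,1)$ gives $1-\overline g\leq2\mu(X)+o(1)$. Applying it also to $(g,g)$ gives, for $i\neq j$,
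\begin{equation}\label{eq:different}
\PP(Z_i\geq1,\ Z_j\geq1)=(1-\overline g)^2+o(1)\leq4\mu(X)^2+o(1).
\end{equation}

Take $p\in\cB$ with $p\leq X^{1-2\delta}$. It is not ready, so the condition for readiness fails for some $i$. Summing over dyadic ranges $(M,2M]$ with $M\geq X^\delta$, we see that $n+t_i=pm$ with $m$ usable has probability $o(1/p)$. Thus, with probability $(1+o(1))/p$, we have $n+t_i=pm$ with $m$ not usable. In that case $Z_i\geq2$, or $Z_j\geq1$ for some $j\neq i$, or some $n+t_j$ is divisible by a proper prime power that is at least $y$. The last event has probability $o(1)$. Summing over $p$, we get
\[ \mu(X^{1-2\delta})\leq\sum_i\mathbb{E}\,Z_i(Z_i-1)+\sum_{i\neq j}\PP(Z_i\geq1,\ Z_j\geq1)+o(1). \]
By \eqref{eq:same}, \eqref{eq:different}, and Mertens' theorem, $\mu(X)\leq4d^2\mu(X)^2+4\delta$. This excludes $\mu(X)\in[5\delta,10\delta]$. Since $\mu$ starts at $0$ and its jumps are smaller than $1/Y<\delta$, the claim follows.
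\end{proof}

\begin{claim}\label{cl:all}
We have $y^C>N$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:all}]
Suppose not. Write $q=y$, a power of a prime $p$, and put $M=q^{C-2}$. Fix $i$. At least $M/2-1$ integers $m\in(M,2M]$ are coprime to $p$. If such an $m$ is not usable, then $m$ or one of the numbers $qm+t_j-t_i$, $j\neq i$, has a prime power divisor $q'\nmid L$. Since $q'\geq q>t_d$, this $q'$ is coprime to $p$.

By Claim \ref{cl:few}, the divisors $q'\leq2M$ exclude at most $d\sum_{q'}3M/q'\leq18d\delta M$ values of $m$. The proper prime powers $q'>2M$ exclude $O(qM^{1/2})=o(M)$ values. For the primes $q'>2M$ we use Chebyshev's argument. The logarithm of $\prod_{M<m\leq2M}(qm+t_j-t_i)$ is at most $M\log(3qM)$, and the primes $l\leq M$ contribute at least
\[ \sum_{l\leq M,\ l\neq p}\Big(\frac Ml-1\Big)\log l=M\log M-O(M) \]
to it. Hence at most $(1+o(1))M/(C-2)$ factors of the product have a prime divisor above $2M$. Over all $j$, this excludes at most $M/10$ values.

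At least $M/4$ values of $m$ are therefore usable. So $q$ is ready, a contradiction.
\end{proof}

Claim \ref{cl:all} gives (a) and shows that $k(N)\to\infty$. The two claims together give $\mu(N)<5\delta$. So for each $j$, at most $(5\delta+o(1))N$ integers $n\in[N]$ have $n+t_j\nmid L$, as $N\to\infty$. This completes (e).
\end{proof}

\section{A functional equation}
\label{sec:functional}
Consider functions $f=(f_1,\ldots,f_d)\colon\Q_+\to\Q^d$ and the equation
\begin{equation}\label{eq:functional}
\sum_{i=1}^df_i\big(h(n+t_i)\big)=0\qquad\text{for all } n\in\N.
\end{equation}
Let $\cF$ be the space of functions satisfying \eqref{eq:functional} for all $h\in\{1,1/2,1/3,\ldots\}$. Let $\cS\subseteq\cF$ consist of those satisfying it for all $h\in\Q_+$. The space $\cS$ is invariant under dilations. The space $\cF$ is invariant under $f\mapsto f((a+\cdot)/b)$ for integers $a\geq0$ and $b\geq1$. In this section a \emph{polynomial} function has all coordinates of degree less than $d$.

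\begin{proposition}\label{prop:functional}
There is $Q\in\N$ such that every $f\in\cF$ is polynomial on each interval $(j/Q,(j+1)/Q)$, $j=0,1,2,\ldots$.
\end{proposition}

Jumps do occur. For $(t_1,t_2)=(0,1)$, the space $\cF$ contains $f(u)=(\lfloor u\rfloor,1-\lceil u\rceil)$.

\begin{proof}
For $d=1$ we have $\cF=\{0\}$, so let $d\geq2$. Fix one sequence $(L_k)$ from Lemma \ref{lm:arithmetic}, and call a positive integer \emph{smooth} if all its prime factors divide $L_0$.

Let $\mathcal R$ be the group algebra over $\Q$ of the multiplicative group $\Q_+$, with basis elements $\langle u\rangle$. Let $\cM$ be the quotient of the free module $\mathcal R\be_1\oplus\cdots\oplus\mathcal R\be_d$ by the submodule generated by the elements
\[ \rho_n=\sum_{i=1}^d\langle n+t_i\rangle\be_i,\qquad n\in\N. \]
We view $f$ as the linear functional $\langle u\rangle\be_i\mapsto f_i(u)$ on the free module. Then $\cS$ is the dual space of $\cM$.

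\begin{claim}\label{cl:finite}
The space $\cM$ has finite dimension over $\Q$. It is spanned by the elements $\langle w\rangle\be_i$ with $w$ smooth, and also by the elements $\langle 1/w\rangle\be_i$ with $w$ smooth.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:finite}]
Let $\mathfrak p$ be a prime ideal containing the annihilator of $\cM$. Let $\mathbb K$ be an algebraically closed field containing $\mathcal R/\mathfrak p$, and let $\xi(u)\in\mathbb K^\times$ be the image of $\langle u\rangle$. Since $\cM$ is finitely generated, Nakayama's lemma gives $\cM\otimes_{\mathcal R}\mathbb K\neq0$. Hence $\sum_ic_i\xi(n+t_i)=0$ for all $n$, with some $c_i\in\mathbb K$ not all zero.

For large $n$ we can therefore write $\xi(n)=\sum_{\lambda\in\Omega}P_\lambda(n)\lambda^n$, with a finite non-empty set $\Omega\subset\mathbb K^\times$ and non-zero $P_\lambda\in\mathbb K[n]$ of degree at most $t_d$. The identity $\xi(bn)=\xi(b)\xi(n)$ shows that $\Omega\subseteq\{\lambda^b:\lambda\in\Omega\}$. So $\lambda\mapsto\lambda^b$ permutes $\Omega$ for every $b\in\N$, which forces $\Omega=\{1\}$. Comparing leading coefficients gives $\xi(b)=b^k$ with $0\leq k\leq t_d$.

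As $\mathfrak p$ was arbitrary, $\prod_{k=0}^{t_d}(\langle p\rangle-p^k)$ acts nilpotently on $\cM$ for every prime $p$. Consequently the two families in the claim span the same finite-dimensional space $\cM'$, which is invariant under $\langle p\rangle^{\pm1}$ for $p\mid L_0$. Suppose that this invariance holds for all $p\mid L_{k-1}$, and that $p_k\nmid L_{k-1}$. Lemma \ref{lm:arithmetic}(b) gives
\[ \langle p_k\rangle\be_i=-\sum_{j\neq i}\langle(n+t_j)/m\rangle\be_j\in\cM' \]
for each $i$. So $\langle p_k\rangle$ maps $\cM'$ into itself, and being injective it maps $\cM'$ onto itself. By induction $\cM'$ is a submodule, so $\cM'=\cM$.
\end{proof}

In particular, for any $u\in\Q_+$, an element of $\cS$ is determined by its values at the points $u/w$ with $w$ smooth. We refer to this as \emph{uniqueness}.

\begin{claim}\label{cl:germ}
There is $K\in\N$ with the following property. For every $f\in\cF$ and every rational $x\geq0$ there is a unique $G_x\in\cS$ such that
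\[ f\Big(x+\frac1{Kb}\Big)=G_x\Big(\frac1{Kb}\Big)\qquad\text{for all $b\in\N$ with $bx\in\Z$}. \]
\end{claim}

We call $G_x$ the \emph{germ} of $f$ at $x$.

\begin{proof}[Proof of Claim \ref{cl:germ}]
By the invariance properties of $\cF$ and $\cS$, it suffices to treat $x=0$. Let $\mathcal R_0$ be the subalgebra generated by the elements $\langle1/p\rangle$ with $p\mid L_0$. It is Noetherian, so the kernel of the surjection $\mathcal R_0^d\to\cM$ is finitely generated. Each generator is a finite linear combination of elements $\langle h\rangle\rho_n$. Let $K$ be a common multiple of the numerators of all $h$ that occur. For each $b\in\N$, the functional $z\mapsto f(\langle1/(Kb)\rangle z)$ on $\mathcal R_0^d$ vanishes on the kernel. Hence there is $g_b\in\cS$ with
\[ f\Big(\frac1{Kbw}\Big)=g_b\Big(\frac1{Kbw}\Big)\qquad\text{for all smooth } w. \]
We must show that $g_b$ does not depend on $b$.

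Uniqueness gives $g_{bp}=g_b$ for $p\mid L_0$. Suppose that $g_{bp}=g_b$ for all $b$ and all primes $p$ dividing $L=L_{k-1}$, and that $q=p_k$ does not divide $L$. Fix $i$, take $n$ and $m$ from Lemma \ref{lm:arithmetic}(b), and let $h=1/(KbqLmw)$ with $w$ smooth. By the induction hypothesis, $f$ agrees with $g_{bq}$ at the points $h(n+t_j)$, $j\neq i$. By \eqref{eq:functional}, their $i$-th coordinates also agree at $h(n+t_i)=1/(KbLw)$. But $f$ agrees with $g_b$ at this point. As $i$ and $w$ were arbitrary, uniqueness gives $g_{bq}=g_b$.
\end{proof}

\begin{claim}\label{cl:cube}
The germ of any $g\in\cS$ at any $x>0$ is polynomial.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:cube}]
If $G$ is the germ of $g(x\,\cdot)$ at $1$, then $G(\cdot/x)$ is the germ of $g$ at $x$. So we may take $x=1$. By Claim \ref{cl:finite} there is $H\geq d(d+t_d)$ such that elements of $\cS$ are determined by their values on $[H]$. Put $B=(2^{d+1})!$ and $b_j=2^jB$, and let $D\in\N$ be a common multiple of the numbers $(t_i-t_j)b_j$, $i\neq j$. With $\tau$ denoting translation by $1$, set
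\[ \Pi_i=\prod_{j\neq i}\big(1-\tau^{(t_i-t_j)b_j}\big). \]
This operator divides $(1-\tau^D)^{d-1}$ in $\Z[\tau,\tau^{-1}]$. Hence there is a finite set $I\subset\Z$ such that, for large $P\in\N$, the equations
\begin{equation}\label{eq:cube}
(\Pi_ig_i)(P+u)=0\qquad(i\in[d],\ u\in I)
\end{equation}
imply that $w\mapsto g(P+Dw)$ is polynomial on $[H]$. Here $g_i$ is the $i$-th coordinate of $g$.

For a pair $(i,u)$, a number $h\in\N$, and $J\subseteq[d]\setminus\{i\}$, put
\[ h_J=h+\sum_{j\in J}b_j,\qquad u_J=P+u-t_ih-\sum_{j\in J}t_jb_j. \]
If $P$ is large and $h_J\mid u_J$ for all $J$, then $\sum_lg_l(u_J+t_lh_J)=0$ by \eqref{eq:functional}. Sum these equations with signs $(-1)^{|J|}$. For $l\neq i$, the point $u_J+t_lh_J$ does not depend on whether $l\in J$, so the terms with $g_l$ cancel. What remains is \eqref{eq:cube} for the pair $(i,u)$.

Choose the numbers $h$ for the pairs $(i,u)$ one after another, so that all the resulting $h_J$ are pairwise coprime and coprime to $KDH!$. This is possible. The condition $h\equiv1\pmod B$ excludes the prime factors up to $2^{d+1}$ and makes the $h_J$ of one pair pairwise coprime. Each larger prime that has to be avoided forbids at most $2^{d-1}$ classes of $h$. The Chinese remainder theorem now gives a large multiple $P$ of $KDH!$ for which \eqref{eq:cube} holds for all $g\in\cS$.

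Apply this to $g(\cdot/P)$. If $G$ is the germ of $g$ at $1$, then $G(Dw/P)=g(1+Dw/P)=\pi(w)$ for $w\in[H]$, with $\pi$ polynomial. The expression $\sum_i\pi_i(h(n+t_i))$ has degree less than $d$ in each of $h$ and $n$, and it vanishes for $h,n\in[d]$. So $\pi\in\cS$, and $G(D\,\cdot/P)=\pi$ by the choice of $H$.
\end{proof}

\begin{claim}\label{cl:chain}
Put $K_1=K\prod_{k=1}^d(Kk+1)$. If all germs of $f\in\cF$ are polynomial, then $f$ is polynomial on $(0,1/K_1)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:chain}]
Let $\pi_x$ be the polynomial $G_x(\cdot-x)$. Call $l\in\N$ a \emph{link} if $\pi_{x+1/(bl)}=\pi_x$ whenever $x\geq0$, $b\in\N$, and $bx\in\Z$. For such $x$ and $b$, and for $x'=x+1/(bK_1)$, both $\pi_x$ and $\pi_{x'}$ agree with $f$ at the $d$ points
\[ x'+\frac1{KbK_1k}=x+\frac{Kk+1}{KbK_1k},\qquad k\in[d]. \]
Thus $K_1$ is a link. If $l$ is a link, then so is $l+1$, because
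\[ \Big(x+\frac1{b(l+1)}\Big)+\frac1{b(l+1)l}=x+\frac1{bl}. \]
So all $l\geq K_1$ are links. Every rational $y\in(0,1/K_1)$ has a finite Engel expansion
\[ y=\frac1{l_1}+\frac1{l_1l_2}+\cdots+\frac1{l_1\cdots l_r},\qquad l_1,\ldots,l_r\geq K_1. \]
Indeed, take $l_1=\lceil1/y\rceil$ and repeat with $l_1y-1$, which has the same denominator and a smaller numerator. Hence $\pi_y=\pi_0$.

It remains to compare $f$ with $\pi_0$, which we do by induction on the coordinate $i$. Given $y\in(0,1/K_1)$, let $1/h$ be a large and sufficiently divisible integer. Then $\sum_jf_j(y+(t_j-t_i)h)=0$. The polynomial $\pi_0\in\cS$ satisfies the same identity. The terms with $j>i$ agree because $\pi_y=\pi_0$, and those with $j<i$ agree by induction. So the terms with $j=i$ agree too.
\end{proof}

Now let $g\in\cS$ and $x\in\Q_+$. By Claim \ref{cl:cube}, Claim \ref{cl:chain} applies to $g(x(1+\cdot))$. Thus $g$ is polynomial on all the overlapping intervals $(x,x+x/K_1)$, and hence on $\Q_+$. All germs belong to $\cS$, so Claim \ref{cl:chain} applies to \emph{every} $f\in\cF$. By invariance, $f$ is polynomial on every interval $(a/b,\,a/b+1/(bK_1))$ with $a\geq0$.

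Put $Q=K_1!$. A positive real number $y\notin Q^{-1}\Z$ is irrational or has denominator greater than $K_1$. Some multiple $by$ then has fractional part in $(0,1/K_1)$, so $y$ lies in one of these intervals. The proposition follows by connectedness.
\end{proof}

\begin{proposition}\label{prop:rigid}
If a homomorphism $\chi\colon\Q^d\to\T$ satisfies $\chi(v(n))\to0$, then $\chi(z)=\theta\cdot z\bmod1$ for some $\theta\in\R^d$.
\end{proposition}

\begin{proof}
Write $\chi(z)=\sum_i\chi_i(z_i)$ and $F_i(u)=\chi_i(1/u)$, so that $F_i(u)=bF_i(bu)$ for $b\in\N$. Call a sequence in $\T$, indexed by $m\in\N$, \emph{negligible} if a positive integer multiple of it tends to $0$. For fixed $n$ and $b$,
\[ \sum_iF_i\Big(m+\frac{n+t_i}b\Big)=b\,\chi(v(bm+n))\to0. \]
By linear algebra, a finite linear relation valid on all of $\cF$ is a rational combination of finitely many of the equations defining $\cF$. So any such relation with integer coefficients, applied to the functions $F_i(m+\cdot)$, produces a negligible sequence.

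Fix $i$ and write $F=F_i$ and $\Delta_\eta F(u)=F(u+\eta)-F(u)$. Let $(\mathrm P_k)$ be the statement that $\Delta_\eta^kF(m+w)$ is negligible for all $w,\eta\in\Q_+$ with $w+k\eta<1$. Proposition \ref{prop:functional} and the identity $QF(Qm+j+w)=F(m+(j+w)/Q)$, for $0\leq j<Q$, give $(\mathrm P_d)$.

Assume $(\mathrm P_{k+1})$ and let $\alpha(m)=\Delta_\eta^kF(m+w)$, where $w+k\eta<1$. For $\lambda\in\{2,3,5\}$ and $0\leq j<\lambda$,
\[ \alpha(m)-\lambda^{k+1}\alpha(\lambda m+j)=\Delta_\eta^kF(m+w)-\lambda^k\Delta_{\eta/\lambda}^kF\Big(m+\frac{j+w}\lambda\Big). \]
The right side applies to $F(m+\cdot)$ a functional that is supported in $(0,1)$ and kills polynomials of degree at most $k$. This functional is a rational combination of differences of order $k+1$ on a common grid in $(0,1)$. So the right side is negligible. Lemma \ref{lm:circle}(b), applied to a multiple of $\alpha$, gives $(\mathrm P_k)$.

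Finally, $(\mathrm P_0)$ shows that $30F(30m+j)=F(m+j/30)$ is negligible for $0<j<30$. By Lemma \ref{lm:circle}(a), $C\chi_i(1/m)\to0$ for some $C\in\N$. By Lemma \ref{lm:circle}(c), there is a real $\theta$ with $\chi_i(Cz)=\theta z$ for all $z\in\Q$. Thus $\chi_i(z)=(\theta/C)z$.
\end{proof}

\section{A first open set}
\label{sec:open}
Keep $\delta$ and $c$ as in Section \ref{sec:arithmetic}. Call $\cA\subset\N$ \emph{thin} if $\sum_{n\in\cA}n^{c-1}\leq1$. A thin set has at most $N^{1-c}$ elements in $[N]$.

\begin{proposition}\label{prop:ball}
Let $Y$ be large, and use the notation of Lemma \ref{lm:arithmetic}. There are a thin set $\cA\subset(Y,\infty)$ and a non-empty open ball $U\subset[0,Y^{-c}]^d$ such that, for all large $N$, every point of $U\cap\Lambda_{k(N)}$ equals $v(A)$ for some $A\subseteq\cA\cap[N]$.
\end{proposition}

\begin{proof}
The characters of $\Q^d$ that vanish on $\Z^d$ are the maps $z\mapsto a\cdot z$ with $a\in\widehat\Z^d=\varprojlim(\Z/L_k\Z)^d$. Call $a$ \emph{regular at $k$} if
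\[ \sum_{n\in R_k}\|a\cdot v(n)\|^2<\tfrac14q_k^{\delta/2}. \]
This depends only on $a$ modulo $L_k$. By Lemma \ref{lm:arithmetic}(c) and the triangle inequality in $\ell^2$,
\begin{equation}\label{eq:lift}
\text{each class modulo $L_{k-1}$ has at most one lift that is regular at $k$.}
\end{equation}
So the set $\Gamma_j$ of those $a\in\widehat\Z^d$ that are regular at every $k>j$ is finite. The countable set $\Gamma=\bigcup_j\Gamma_j$ contains $\Z^d$, because $\sum_n|v(n)|^2<\infty$.

If $a\in\Gamma\setminus\Z^d$, then $\limsup_n\|a\cdot v(n)\|>0$ by Proposition \ref{prop:rigid}. A diagonal choice gives an arbitrarily sparse sequence of integers greater than $Y$ along which all these upper limits remain positive. Let $\cA$ be the union of such a sequence and all the sets $R_k$. By Lemma \ref{lm:arithmetic}(d), we can make $\cA$ thin.

Let $\epsilon_n$, $n\in\cA$, be independent and uniform on $\{0,1\}$. Put $\cA_N=\{n\in\cA\cap[N]:v(n)\in\Lambda_{k(N)}\}$; these sets increase to $\cA$. Define
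\[ X=\sum_{n\in\cA}\epsilon_nv(n),\qquad X_N=\sum_{n\in\cA_N}\epsilon_nv(n), \]
and let $\varphi(\theta)=\mathbb E\,e(\theta\cdot X)$ and $\varphi_N(\theta)=\mathbb E\,e(\theta\cdot X_N)$. For $k=k(N)$ and $x\in\Lambda_k$, Fourier inversion reads
\begin{equation}\label{eq:inversion}
L_k^d\,\PP(X_N=x)=\sum_{a\bmod L_k}\int_{[0,1)^d}\varphi_N(a+\xi)\,e(-(a+\xi)\cdot x)\,d\xi.
\end{equation}
Since $|\cos\pi u|\leq\exp(-\|u\|^2)$ and $R_1,\ldots,R_k$ are disjoint subsets of $\cA_N$,
\[ |\varphi_N(a+\xi)|\leq\prod_{l=1}^kW_l(a,\xi),\qquad W_l(a,\xi):=\exp\Big(-\sum_{n\in R_l}\|(a+\xi)\cdot v(n)\|^2\Big). \]
If $a$ is not regular at $l$, then $W_l(a,\xi)\leq\exp(-q_l^{\delta/2}/16)\leq q_l^{-d-2}$. Here we used that $\sum_n\|\xi\cdot v(n)\|^2=O(1)$ and that $q_l>Y$ is large. So, among the $p_l^d$ lifts of a class modulo $L_{l-1}$, the irregular ones have total weight $W_l$ at most $q_l^{-2}$. By \eqref{eq:lift}, all the lifts together have weight at most $1+q_l^{-2}$. Summing one level at a time gives
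\begin{equation}\label{eq:total}
\sum_{a\bmod L_k}|\varphi_N(a+\xi)|\leq L_0^d\prod_l(1+q_l^{-2})\leq2L_0^d.
\end{equation}
In the same way, the classes that are irregular at some $l\in(j,k]$ contribute at most $\varepsilon_j:=2L_0^d\sum_{l>j}q_l^{-2}$.

Fix $j$. By \eqref{eq:lift}, the number of classes modulo $L_k$ that are regular at all $l\in(j,k]$ does not increase with $k$. Once it has stabilized, these classes correspond bijectively to the elements of $\Gamma_j$. For $a\in\Gamma_j\setminus\Z^d$ we have $\varphi_N(a+\xi)\to0$ for every $\xi$, by the choice of $\cA$ and because $\xi\cdot v(n)\to0$. For $a\in\Z^d$ we have $\varphi_N(a+\xi)\to\varphi(a+\xi)$. Put $\Omega_j=(\Gamma_j\cap\Z^d)+[0,1)^d$. Dominated convergence in \eqref{eq:inversion} gives
\[ \limsup_{N\to\infty}\ \sup_{x\in\Lambda_{k(N)}}\bigg|L_{k(N)}^d\,\PP(X_N=x)-\int_{\Omega_j}\varphi(\theta)e(-\theta\cdot x)\,d\theta\bigg|\leq\varepsilon_j. \]
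The sets $\Omega_j$ increase to $\R^d$, and $\int_{\Omega_j}|\varphi|\leq2L_0^d$ by \eqref{eq:total}. Thus $\varphi$ is integrable, and $X$ has a continuous density $\psi$. Letting $j\to\infty$, we obtain the local limit theorem
\[ \sup_{x\in\Lambda_{k(N)}}\big|L_{k(N)}^d\,\PP(X_N=x)-\psi(x)\big|\to0. \]
Take for $U$ any ball on which $\psi$ is bounded away from $0$. It lies in $[0,Y^{-c}]^d$, because $\sum_{n\in\cA}1/n\leq Y^{-c}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:count}}
\label{sec:mainproof}
It remains to steer into the ball $U$ without using the elements of $\cA$. Partial fractions give a triangular matrix $T\in\mathrm{GL}(d,\Q)$ such that $Tv(n)$ has coordinates
\[ w_j(n)=\frac1{(n+t_1)\cdots(n+t_j)},\qquad j\in[d]. \]
Put $|z|_M=\max_jM^j|(Tz)_j|$. Then $|v(n)|_M\leq M/n$ for $n\geq M$.

Let $\kappa>0$ be fixed and $M$ large. If $G\subseteq[M,M/\kappa]$ is a set of at least $\kappa M$ integers, then every $z\in\R^d$ can be written as
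\begin{equation}\label{eq:span}
z=\sum_{n\in G}\beta_nv(n)\qquad\text{with } \beta_n=O_\kappa(|z|_M/M).
\end{equation}
Indeed, $G$ contains $g=\lfloor|G|/d\rfloor$ disjoint $d$-tuples, each with entries at least $g$ apart. For each tuple, the matrix $(M^jw_j(n))=((M/n)^j+O(1/M))$ has a bounded inverse, by Vandermonde's formula. Use each tuple to represent $z/g$.

For $M\in\N$, a \emph{$(\kappa,M)$-weight} is a function $\omega\colon\N\to[0,1]$ such that $\sum_n\omega(n)/n<\infty$, $\omega(n)\in\{0,1\}$ for $n<M$, and $\omega(n)\in[\kappa,1-\kappa]$ for at least $\kappa M$ integers $n\in[M,M/\kappa]$. We write $v(\omega)=\sum_n\omega(n)v(n)$.

\begin{claim}\label{cl:round}
Let $M\geq M_0(\kappa,c)$, let $\omega$ be a $(\kappa,M)$-weight, and let $\cA\subset[M,\infty)$ be thin. Every $z$ with $|z-v(\omega)|_M\leq\sqrt M$ equals $v(B)$ for an infinite set $B$ disjoint from $\cA$.
\end{claim}

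\begin{proof}[Proof of Claim \ref{cl:round}]
Set $\omega$ to $0$ on $\cA$. For the other $n\geq M$, move $\omega(n)$ to the nearest point of $[n^{-c/2},1-n^{-c/2}]$. Now $|z-v(\omega)|_M=O(M^{1-c/2})$. At least $\kappa M/2$ of the weights in $[M,M/\kappa]$ still lie in $[\kappa,1-\kappa]$. By \eqref{eq:span}, changing those by $O(M^{-c/2})$ achieves $v(\omega)=z$, and they stay in $[n^{-c/2},1-n^{-c/2}]$.

Let $M_l=2^lM$. We process the blocks $I_l=[M_l,M_{l+1})\setminus\cA$ for $l=0,1,2,\ldots$. The weights in $[0,1]^{I_l}$ that have the current value of $\sum_{n\in I_l}\omega(n)v(n)$ form a polytope. Move to one of its vertices, where at most $d$ weights are fractional, and set these to $0$. The error $z_l$ satisfies $|z_l|_{M_{l+1}}\leq2^dd$. By \eqref{eq:span}, it can be compensated by changing the weights on $I_{l+1}$ by $O(1/M_{l+1})$. This leaves them in $[n^{-c/2}/2,1]$, so the process continues.

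In the limit we obtain the indicator of a set $B$, and $v(B)=z$ because $z_l\to0$. Before rounding, each block has total weight at least a constant times $M_l^{1-c/2}$. Comparing first coordinates shows that $B$ meets every block.
\end{proof}

\begin{claim}\label{cl:interior}
If $x\in\R^d$ is in the interior of $E$, then there is $\kappa>0$ such that, for all large $M$, we have $x=v(\omega)$ for some $(\kappa,M)$-weight $\omega$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:interior}]
We choose a large integer $S$ and then a small $\varepsilon>0$, both independent of $M$. Define disjoint intervals $J_1,\ldots,J_d$ and a vector $y\in\R^d$ by
\[ J_j=[S^{3(d-j)}M,\ S^{3(d-j)+1}M],\qquad y_1=\varepsilon,\qquad y_{j+1}=\frac{y_j}{S^{3(d-j)-1}M}. \]
For small $\varepsilon$ we have $x-T^{-1}y=v(A)$ for some set $A$. Each $J_j$ contains a set $G_j$ of exactly $M$ integers outside $A$. Otherwise we would have $x_1\geq\sum_{n\in A}1/(n+t_1)\geq\log(S/3)$, which is false for large $S$.

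Let $\eta_i(n)=w_i(n)/y_i$. For $n\in J_j$, the ratio $\eta_{i+1}(n)/\eta_i(n)$ is at most $1/S$ when $i\geq j$, and at least $S/2$ when $i<j$. Hence $\eta_i(n)\leq2\eta_j(n)/S$ for $i\neq j$. Put $\sigma_j=\sum_{n\in G_j}\eta_j(n)$. The matrix with entries $\sigma_j^{-1}\sum_{n\in G_j}\eta_i(n)$ differs from the identity by $O(1/S)$. For large $S$ we can therefore solve
\[ \sum_j\beta_j\sum_{n\in G_j}\eta_i(n)=1\quad(i\in[d])\qquad\text{with } \beta_j\sigma_j\in[1/2,2]. \]
These equations say that $\sum_j\beta_jv(G_j)=T^{-1}y$. Each $\sigma_j$ is comparable to $1/\varepsilon$, with constants depending on $S$ but not on $M$ or $\varepsilon$. For small $\varepsilon$, the $\beta_j$ are thus at most $1/2$ and bounded below independently of $M$. Let $\omega$ equal $1$ on $A$, $\beta_j$ on $G_j$, and $0$ elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Since $E\subset(0,\infty)^d$, the numbers $s_0$ and $s_1$ exist. The point $x-s\one$ is in the interior of $E$ for $0\leq s<s_0$, and outside its closure for $s>s_1$.

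For the lower bound, fix $s\in(0,s_0)$ and a small $\delta$. Let $\Sigma=\{x-s'\one:0\leq s'\leq s\}$. By Claims \ref{cl:round} and \ref{cl:interior} and compactness, there are $M$ and $\rho>0$ with the following property: for every thin $\cA\subset[M,\infty)$, every point within distance $\rho$ of $\Sigma$ equals $v(B)$ for some $B$ disjoint from $\cA$.

Apply Proposition \ref{prop:ball} with $Y\geq M$ so large that $U$ lies within distance $\rho$ of the origin. Let $u$ be the center of $U$, and let $U'$ be the concentric open ball of half the radius. For $z\in\Sigma$, truncating a representation of $z-u$ gives a finite set $F$, disjoint from $\cA$, with $z-v(F)\in U'$. By compactness, finitely many sets $F$ serve all $z\in\Sigma$. For large $N$, they are all contained in $[1,\delta N]$ and satisfy $x-v(F)\in\Lambda_{k(N)}$.

Let $G$ be the set of integers $n\in(\delta N,N]\setminus\cA$ with $v(n)\in\Lambda_{k(N)}$. By Lemma \ref{lm:arithmetic}(e), $G$ omits at most $8d\delta N$ elements of $[N]$. Take any $B\subseteq G$ with $s':=\sum_{n\in B}1/n\leq s$. Then $v(B)=s'\one+O(1/N)$. So for large $N$, one of our sets $F$ satisfies
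\[ x-v(B)-v(F)\in U\cap\Lambda_{k(N)}. \]
By Proposition \ref{prop:ball}, this point equals $v(A)$ for some $A\subseteq\cA\cap[N]$. The disjoint union $A\cup B\cup F$ represents $x$, and its intersection with $G$ is $B$. Hence \eqref{eq:entropy} gives
\[ r_x(N)\geq2^{(\gamma(s)-8d\delta-o(1))N}. \]
Now let $\delta\to0$ and $s\to s_0$.

For the upper bound, fix $s>s_1$. The ray $\{x-s'\one:s'\geq s\}$ has positive distance from the closure of $E$, and that closure contains all finite sums. If $v(A)=x$, then
\[ v(A\cap[M])=x-s'\one+O(1/M),\qquad\text{where } s'=\sum_{n\in A,\ n>M}\frac1n. \]
For a sufficiently large fixed $M$, this forces $s'<s$. By \eqref{eq:entropy}, $r_x(N)\leq2^{M+(\gamma(s)+o(1))N}$. Let $s\to s_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertions about interior points follow from Theorem \ref{thm:count}, since $\gamma(s_0)>0$.

Conversely, suppose that $r_x(N)\geq2^{\sigma N}$ for some $\sigma>0$ and arbitrarily large $N$. Take $\kappa\in(0,1/2)$ with $\kappa+H_2(\kappa)<\sigma$, and put $M=\lceil\kappa N\rceil$. At least $2^{(\sigma-\kappa)N}$ of the representations have the same elements below $M$. A Hamming ball of radius $\kappa N$ contains at most $2^{H_2(\kappa)N}$ subsets of $[N]$. So two of these representations differ in at least $\kappa N$ places. The average of their indicators is a $(\kappa,M)$-weight $\omega$ with $v(\omega)=x$. By Claim \ref{cl:round} with $\cA=\emptyset$, the point $x$ is in the interior of $E$.
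\end{proof}

\section{Concrete sets of finite sums}
\label{sec:concrete}
\subsection{A region in the plane}
Let $(t_1,t_2)=(0,1)$. We show that every rational pair $(x,y)$ with
\[ x>0,\qquad 0<x-y<\min\Big\{\frac{x^2}{16},\frac16\Big\} \]
equals $\big(\sum_{n\in A}1/n,\ \sum_{n\in A}1/(n+1)\big)$ for a finite set $A$. Taking $x=1$ gives the example in the introduction.

Start from $z=x-y$, and repeatedly subtract the largest term $1/(a(a+1))$ that is strictly smaller than the current remainder $z'$. Then $a\geq3$ and $z'\leq1/((a-1)a)$. So the subtracted term is at least $z'/2$, and the new remainder is $O(a^{-3})$. In particular, the numbers $a$ strictly increase. They satisfy $1/a<\sqrt{4z'/3}$, so the sum of their reciprocals is less than $\sqrt{4z/3}/(1-2^{-1/2})<4\sqrt z<x$.

Stop at a late step, with remainder $z'$, and put $s=x-\sum1/a\in[x-4\sqrt z,x]$. The integer $M=\lfloor(1-e^{-2s})/(2z')\rfloor$ exceeds all the chosen $a$. Give weight $1$ to these $a$ and weight $1/2$ to the integers in $[M,e^{2s}M]$. This is a $(\kappa,M)$-weight $\omega$, with $\kappa$ independent of the step, and $|(x,y)-v(\omega)|_M=O(1)$. By Claim \ref{cl:round}, $(x,y)$ is in the interior of $E$, and Theorem \ref{thm:main} applies.

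\subsection{Reciprocals of polynomial values}
\begin{proof}[Proof of Corollary \ref{cor:graham}]
The last row of $T$ is a rational linear form $\ell$ with $\ell(v(n))=1/P(n)$. If $M$ is large, then for every thin $\cA$ and every $n\geq M$,
\[ \frac1{P(n)}\leq\sum_{m>n,\ m\notin\cA}\frac1{P(m)}. \]
By Kakeya's greedy argument \cite{Kak14}, the subsums over $[M,\infty)\setminus\cA$ fill the interval $[0,S_\cA]$, where $S_\cA$ is the sum of all these terms. Taking $\cA=\emptyset$ and $M$ beyond a given finite representation proves necessity.

Conversely, the condition on $z$ gives a set $F\subseteq[M-1]$ with $z':=z-\ell(v(F))\in[0,S_\emptyset)$. We may assume $z'>0$. Apply Proposition \ref{prop:ball} with $Y\geq M$ so large that $z'-\ell(U)\subset(0,S_\cA)$. By truncation, some finite set $F'\subset[M,\infty)\setminus\cA$ satisfies $z'-\ell(v(F'))\in\ell(U)$. This rational number is the image under $\ell$ of a rational point of $U$. That point equals $v(A)$ for a finite $A\subset\cA$, and $F\cup F'\cup A$ represents $z$.
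\end{proof}

For example, consider the reciprocals $6/(n(n+1)(n+2))$ of the tetrahedral numbers $1,4,10,20,\ldots$. The tail after the $n$-th term is $3/((n+1)(n+2))$, which is at least that term when $n\geq2$. So the subsums fill exactly $[0,1/2]\cup[1,3/2]$. By Corollary \ref{cor:graham}, a rational number is a finite sum of reciprocals of distinct tetrahedral numbers if and only if it lies in
\[ \Big[0,\frac12\Big)\cup\Big[1,\frac32\Big). \]

\end{document}
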